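\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\usepackage[top=21mm, bottom=23mm, left=22mm, right=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\rk}{rank}

\title{A characterisation of even-decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is even-decomposable if all its vertices can be deleted by repeatedly removing an independent set that meets an even number of the remaining edges. Versteegen introduced this property as the conjectured criterion for polynomial growth in Alon's Ramsey-type problem on graph codes. We prove a min--max theorem which determines exactly which graphs have it. Let $\mu(G)$ be the maximum, over all vertex orderings of $G$, of the number of vertices with an odd number of later neighbours. Then a graph with an even number of edges fails to be even-decomposable if and only if complementing it inside some vertex set $X$ gives a graph with $\mu<\lfloor |X|/2\rfloor$. Such a set $X$ is unique.

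It follows that every graph with an even number of edges and no non-trivial module is even-decomposable, and that even-decomposability can be decided in randomised polynomial time. We also show that the property has a sharp threshold in $G(n,p)$ at $p=1-1/n$, with a Gaussian window of width $n^{-3/2}$. Janzer and Yip had located this threshold at $1-\Theta(1/n)$.
\end{abstract}

\section{Introduction}

For graphs $G$ and $G'$ on a common vertex set, write $G+G'$ for the graph formed by the pairs that are edges in exactly one of them. An \emph{$H$-code} is a family of graphs on $[n]$ in which no two members sum to a copy of $H$ (together with isolated vertices). Following \cite{AGKMS}, Alon \cite{Alon} studied the largest possible density $d_H(n)$ of an $H$-code, and the corresponding maximum $d_H^{\mathrm{lin}}(n)$ for codes that are closed under addition.

The linear problem is equivalent, up to polynomial dependence, to a colouring problem. Let $r_H(n)$ be the least number of colours in an edge-colouring of $K_n$ in which every copy of $H$ has some colour appearing an odd number of times. Then $d_H^{\mathrm{lin}}(n)$ decays polynomially precisely when $r_H(n)$ grows polynomially \cite{Alon,Ver}. Both functions are trivial when $e(H)$ is odd. For the remaining graphs, Versteegen \cite{Ver} proposed that polynomial growth is governed by the following property.

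\begin{df}[Even-decomposable graphs]
A graph $H$ is \emph{even-decomposable} if $V(H)$ has a partition into independent sets $S_1,\dots,S_k$ such that, for each $i$, the number of edges between $S_i$ and $S_{i+1}\cup\dots\cup S_k$ is even. It is \emph{even-non-decomposable} if $e(H)$ is even but there is no such partition.
\end{df}

\begin{thm}[Versteegen \cite{Ver}]\label{thm:ver}
If $H$ is even-decomposable and $v(H)\geq 3$, then $r_H(n)\geq (1-o(1))n^{1/(v(H)-2)}$.
\end{thm}

He conjectured that no other graph has polynomial growth. The basic even-non-decomposable graphs are the cliques $K_t$ with $t\geq4$ and $\binom t2$ even. For these, Zhang \cite{Zhang} recently proved that $r_{K_t}(n)=n^{o(1)}$.

This makes it natural to ask which graphs are even-decomposable. Earlier work gives sufficient conditions, mostly designed for random graphs. Versteegen observed that an even-non-decomposable graph must contain $K_4$, and showed that such graphs are rare. He also asked for the least $p$ at which $G(n,p)$, conditioned to have an even number of edges, is even-non-decomposable with probability at least $1/2$. Using absorbing gadgets, Janzer and Yip proved the following.

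\begin{thm}[Janzer and Yip \cite{JY}]\label{thm:JY}
The probability that $G(n,p)$ is even-non-decomposable is $e^{-\Omega(n^2)}$ for $p=1/2$, and is $O(n^{-2})$ for all $p\leq 1-10^5/n$. For $p\geq 1-1/(10n)$, the probability that $G(n,p)$ is even-decomposable is $e^{-\Omega(n)}$.
\end{thm}

Our main result is a necessary and sufficient condition, valid for every graph. It uses the following parameter.

\begin{df}
Given an ordering of the vertices of a graph $G$, call a vertex \emph{odd} if an odd number of its neighbours come after it. Let $\mu(G)$ be the largest number of odd vertices in any ordering.
\end{df}

For a set $X$ of vertices, let $K_X$ be the graph whose edges are all pairs inside $X$. Thus $H+K_X$ is obtained by complementing $H$ inside $X$.

\begin{thm}\label{thm:main}
A graph $H$ with an even number of edges is even-decomposable if and only if
\[
\mu(H+K_X)\geq \lfloor |X|/2\rfloor\qquad\text{for every }X\subseteq V(H).
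\]
Moreover, this inequality fails for at most one set $X$.
\end{thm}

The function $(G,G')\mapsto\mu(G+G')$ is a metric, and $\mu(K_X)=\lfloor |X|/2\rfloor$. So the theorem says that cliques are the only obstruction: $H$ is even-non-decomposable exactly when some clique is closer to $H$ than it is to the empty graph. We derive it from a min--max formula, Theorem \ref{thm:minmax}.

Theorem \ref{thm:main} yields conditions that are easy to check. A \emph{module} of $H$ is a set $M$ of vertices which all have the same neighbours outside $M$. It is \emph{non-trivial} if $1<|M|<v(H)$. We write $\omega(H)$ for the clique number and $P_3$ for the path with three edges.

\begin{cor}\label{cor:suff}
Let $H$ have an even number of edges. Suppose that either
\begin{enumerate}
\item[(a)] $H$ has no non-trivial module, or
\item[(b)] $H$ contains at least $\omega(H)-3$ vertex-disjoint induced copies of $P_3$.
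\end{enumerate}
Then $H$ is even-decomposable, and hence $r_H(n)\geq n^{\Omega(1)}$ and $d_H^{\mathrm{lin}}(n)\leq n^{-\Omega(1)}$.
\end{cor}

Part (b) contains Versteegen's observation about $K_4$. It also contains the two deterministic criteria used in \cite{JY} for sparse and for dense graphs, and shows that their degree assumptions are unnecessary.

Our next result gives a precise answer to Versteegen's question on the threshold. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:threshold}
Let $p=p(n)\in(0,1)$, and define $\lambda=\lambda(n)$ by $p=1-n^{-1}-\lambda n^{-3/2}$. If $H\sim G(n,p)$, then
\[
\mathbb{P}\big(H\text{ is even-decomposable}\ \big|\ e(H)\text{ is even}\big)=\Phi\big(\lambda/\sqrt2\big)+o(1).
\]
In particular, the value of $p$ in Versteegen's question is $1-1/n+o(n^{-3/2})$.
\end{thm}

Finally, the uniqueness in Theorem \ref{thm:main} allows us to find the set $X$ efficiently.

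\begin{thm}\label{thm:alg}
Deciding even-decomposability and computing $\mu$ are equivalent under deterministic polynomial-time Turing reductions. Both problems can be solved in randomised polynomial time.
\end{thm}

Orderings with prescribed parities have been studied as acyclic orientations with parity constraints \cite{FK,GPS}, and in random graphs under the name even-degeneracy \cite{JY,CDX}. Graphs with $\mu(G)=v(G)-1$ are called dual-critical \cite{KK}. Szegedy and Szegedy \cite{SS} found a randomised algebraic algorithm for recognising them, and our way of computing $\mu$ is a version of theirs.

\textbf{Organization of the paper.} Section \ref{sec:char} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:suff}. Theorem \ref{thm:threshold} is proved in Section \ref{sec:random}, and Theorem \ref{thm:alg} in Section \ref{sec:alg}.

\textbf{Notation.} For disjoint vertex sets $A$ and $B$, we write $e(A,B)$ for the number of edges between them. We set $G_{uv}=1$ if $uv$ is an edge of $G$, and $G_{uv}=0$ otherwise. A graph is \emph{Eulerian} if all its degrees are even; it need not be connected. We write $x^+=\max(x,0)$.

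\section{Even-decomposable graphs}\label{sec:char}

\subsection{Preliminaries}

We first describe even-decomposability and $\mu$ as the two extremes of one optimisation problem.

\begin{df}[Merging]
Let $u,v$ be distinct vertices of $G$. The graph $G/uv$ is obtained by replacing $u$ and $v$ with one new vertex, which is joined to those other vertices that are adjacent to exactly one of $u,v$. For $X\subseteq V(G)$, the set $X/uv$ consists of $X\setminus\{u,v\}$, together with the new vertex if $X$ contains exactly one of $u,v$.
\end{df}

Note that $(G+G')/uv=G/uv+G'/uv$ and $K_X/uv=K_{X/uv}$.

\begin{df}[Hierarchies]
A \emph{hierarchy} on $V(G)$ is a rooted tree with leaf set $V(G)$ in which every internal node has two children. We identify each node with the set of leaves below it, and call a node of size two a \emph{cherry}. An internal node with children $A,B$ is \emph{odd} if $e(A,B)$ is odd. The \emph{cost} $c_G(T)$ of a hierarchy $T$ is its number of odd nodes, and $\tau(G)$ is the minimum cost of a hierarchy.
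\end{df}

We will use three simple facts without further comment. First, every edge is counted at exactly one node, so $c_G(T)\equiv e(G)\pmod 2$. Second, we may replace the subtree rooted at a node $Z$ by any other hierarchy on $Z$ without affecting the remaining nodes. Third, hierarchies $T$ with cherry $\{u,v\}$ correspond bijectively to hierarchies $T'$ for $G/uv$. All other internal nodes keep their parity under this correspondence, so $c_G(T)=G_{uv}+c_{G/uv}(T')$.

For dual-critical graphs, part (b) of the next lemma is known; see \cite{KK}.

\begin{lem}\label{lem:trees}
\begin{enumerate}
\item[(a)] A graph $G$ is even-decomposable if and only if $\tau(G)=0$.
\item[(b)] The maximum cost of a hierarchy is $\mu(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $S_1,\dots,S_k$ is an even decomposition, then any hierarchy having all the sets $S_i$ and $S_i\cup\dots\cup S_k$ as nodes has cost zero.

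For the converse we use induction on $v(G)$, the case of one vertex being trivial. A cherry of a hierarchy of cost zero is a non-edge $uv$ with $\tau(G/uv)=0$, so $G/uv$ is even-decomposable. Regard its decomposition as a sequence of removals, with degrees taken in the remaining graph. By subdividing the independent sets, we may assume that each step removes either one vertex of even degree or two non-adjacent vertices of odd degree.

We perform the same steps in $G$. Only the step removing the merged vertex $w$ needs attention, and at that point $\deg u+\deg v\equiv\deg w\pmod 2$. If $w$ is removed alone, we remove $\{u,v\}$. Otherwise $w$ is removed with a vertex $y$, which is adjacent to neither or to both of $u,v$. In the first case we remove the independent set $\{u,v,y\}$. In the second case we may assume that $u$ has even degree while $v$ and $y$ have odd degree. We then remove $u,y,v$ one at a time in this order, and each has even degree when it is removed.

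(b) An ordering $v_1,\dots,v_n$ gives a hierarchy with internal nodes $\{v_i,\dots,v_n\}$, $i<n$, whose cost is the number of odd vertices. For the other inequality, it suffices by induction to show that $\mu(G)\geq G_{uv}+\mu(G/uv)$ for every pair $uv$.

Take an optimal ordering of $G/uv$ and replace the merged vertex $w$ by $u$ and $v$, placed consecutively. The other vertices keep their parities. If $G_{uv}=0$ and $w$ is odd, then one of $u,v$ is odd. If $G_{uv}=1$ and $w$ is not odd, then again one of $u,v$ is odd. If $G_{uv}=1$ and $w$ is odd, then $u$ and $v$ have the same parity, and exchanging them changes both parities. So we can make both odd.
\end{proof}

\begin{lem}\label{lem:basic}
Let $G$ and $G'$ be graphs on the same vertex set.
\begin{enumerate}
\item[(a)] We have $\mu(G+G')\leq\mu(G)+\mu(G')$. Also $\mu(G)\leq e(G)$, with equality if $G$ is a forest.
\item[(b)] If $Z_1,\dots,Z_k$ are disjoint vertex sets, then $\mu(G)\geq\sum_i\mu(G[Z_i])$.
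\item[(c)] Every hierarchy has cost $\lfloor |X|/2\rfloor$ for the graph $K_X$.
\item[(d)] If $G$ has an edge, then $\mu(G)=1+\max_{uv\in E(G)}\mu(G/uv)$.
\item[(e)] If $G$ is not complete, then some hierarchy of cost $\tau(G)$ has a cherry which is a non-edge.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In a fixed ordering, a vertex that is odd for $G+G'$ is odd for $G$ or for $G'$. Each odd vertex is the earlier end of an edge. For a forest, we obtain equality by repeatedly removing leaves.

(b) Extend hierarchies of maximum cost on the sets $Z_i$ to a hierarchy on $V(G)$.

(c) Merging two vertices of $X$ costs one and decreases $|X|$ by two. Any other merge costs nothing and preserves $|X|$.

(d) A hierarchy of maximum cost has an odd node. Let $Z$ be a minimal one. The subtree rooted at $Z$ has cost one, and $G[Z]$ has an edge $uv$. Replacing this subtree by one with cherry $\{u,v\}$ does not decrease the cost. Hence $\mu(G)\leq1+\mu(G/uv)$. The reverse inequality holds for every edge.

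(e) Take a hierarchy of minimum cost, and let $Z$ be a minimal node that is not a clique. Its children $A,B$ are cliques, so by (c) the subtree rooted at $Z$ costs at least
\[
\lfloor |A|/2\rfloor+\lfloor |B|/2\rfloor\geq\lfloor(|Z|-1)/2\rfloor .
\]
Form a new hierarchy on $Z$ by merging non-adjacent pairs until the graph is complete, and then continuing arbitrarily. Its first merge is a non-edge, and by (c) its cost is at most $\lfloor(|Z|-1)/2\rfloor$. We use it in place of the old subtree.
\end{proof}

The induction in our main proof will run over Eulerian graphs, for which the root of a hierarchy can be moved freely.

\begin{lem}\label{lem:euler}
Let $G$ be an Eulerian graph on $n\geq2$ vertices.
\begin{enumerate}
\item[(a)] Every graph $G/uv$ is Eulerian, and the root of a hierarchy for $G$ is never odd.
\item[(b)] For every vertex $r$, we have $\tau(G-r)=\tau(G)$.
\item[(c)] If $G$ is not complete, then $\tau(G)<\lfloor n/2\rfloor$.
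\end{enumerate}
\end{lem}

\begin{proof}
Every cut of $G$ has even size, which gives (a).

For (b), note that the hierarchies in which $\{r\}$ is a child of the root correspond to the hierarchies for $G-r$, with the same costs. In any other hierarchy, the root has children $A\cup B$ and $C$, where $A,B$ are the children of $A\cup B$ and $r\in A$. Replace the node $A\cup B$ by $B\cup C$. The cost is unchanged because $e(A,B)+e(B,C)$ is even, and $r$ moves closer to the root. Repeating this proves (b).

For (c), merge non-adjacent pairs until a complete graph $K_k$ remains. It is Eulerian, so $k$ is odd, and $k\leq n-1$. Thus $\tau(G)\leq(k-1)/2\leq(n-2)/2<\lfloor n/2\rfloor$.
\end{proof}

\subsection{The deficiency of a set}

\begin{df}
The \emph{deficiency} of a set $X\subseteq V(G)$ is
\[
\dfc(G,X)=\lfloor |X|/2\rfloor-\mu(G+K_X).
\]
An odd node of a hierarchy for $G$, with children $A$ and $B$, is \emph{positive} (with respect to $X$) if $|A\cap X|$ and $|B\cap X|$ are both odd. Otherwise it is \emph{negative}.
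\end{df}

The positive nodes are those that are odd for both $G$ and $K_X$. Hence a node contributes $1$ to $c_{K_X}(T)-c_{G+K_X}(T)$ if it is positive, $-1$ if it is negative, and $0$ if it is not odd for $G$. By Lemmas \ref{lem:trees}(b) and \ref{lem:basic}(c),
\begin{equation}\label{eq:charge}
\dfc(G,X)=\min_T\big(\#\{\text{positive nodes of }T\}-\#\{\text{negative nodes of }T\}\big).
\end{equation}

\begin{lem}\label{lem:def}
Let $X,Y\subseteq V(G)$.
\begin{enumerate}
\item[(a)] We have $\dfc(G,X)\leq\tau(G)$. If equality holds, then every odd node of every hierarchy of cost $\tau(G)$ is positive.
\item[(b)] For every pair $uv$, we have $\dfc(G/uv,X/uv)\geq\dfc(G,X)-G_{uv}$.
\item[(c)] If $X\neq Y$, then $\dfc(G,X)+\dfc(G,Y)\leq0$. In particular, at most one set has positive deficiency.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from \eqref{eq:charge}. For (b), restrict the minimum in \eqref{eq:charge} to hierarchies with cherry $\{u,v\}$. The cherry contributes at most $G_{uv}$, and every other node makes the same contribution as it does for $G/uv$ and $X/uv$.

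For (c), Lemma \ref{lem:basic}(a) gives $\mu(G+K_X)+\mu(G+K_Y)\geq\mu(K_X+K_Y)$. So it is enough to prove that
\[
\mu(K_X+K_Y)\geq\lfloor |X|/2\rfloor+\lfloor |Y|/2\rfloor\qquad\text{whenever }X\neq Y.
\]
We use induction on $|X\cap Y|$. For disjoint sets this follows from Lemma \ref{lem:basic}(b) and (c). Otherwise, by symmetry, we may choose $u\in X\setminus Y$ and $v\in X\cap Y$. Then $uv$ is an edge of $K_X+K_Y$. Merging it decreases $|X|$ by two, preserves $|Y|$ and decreases $|X\cap Y|$ by one. The two sets remain distinct, since the new vertex lies in $Y/uv$ but not in $X/uv$. The bound follows from the induction hypothesis and Lemma \ref{lem:basic}(d).
\end{proof}

\subsection{The min--max theorem}

\begin{thm}\label{thm:minmax}
If $\tau(G)\geq2$, then
\[
\tau(G)=\max_{X\subseteq V(G)}\big(\lfloor |X|/2\rfloor-\mu(G+K_X)\big).
\]
\end{thm}

\textbf{Proof strategy.} Induction provides an optimal set for $G/uv$ whenever merging $uv$ does not decrease $\tau$. Each of these sets has two preimages in $V(G)$. The uniqueness in Lemma \ref{lem:def}(c) forces any two such pairs of preimages to intersect, and this lets us choose one set $X$ that is compatible with all of them. We then compute the deficiency of $X$ by merging a suitable edge of $G+K_X$.

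\begin{proof}[Proof of Theorem \ref{thm:minmax}]
By Lemma \ref{lem:def}(a), we only need to find $X$ with $\dfc(G,X)\geq\tau(G)$.

We first reduce to the Eulerian case. Let $G^*$ be obtained from $G$ by adding a vertex $r$ joined to all vertices of odd degree. Then $G^*$ is Eulerian, and $\tau(G^*)=\tau(G)$ by Lemma \ref{lem:euler}(b). Every hierarchy for $G$ extends to one for $G^*$ by adding a new root, which is not odd. Hence \eqref{eq:charge} gives $\dfc(G,X\setminus\{r\})\geq\dfc(G^*,X)$ for every $X\subseteq V(G^*)$, and it suffices to treat $G^*$.

So assume that $G$ is Eulerian, and use induction on $n=v(G)$. Write $V=V(G)$ and $\tau=\tau(G)$. If $G$ is complete, we take $X=V$. We may therefore assume that $G$ is not complete. Then $2\leq\tau<\lfloor n/2\rfloor$ by Lemma \ref{lem:euler}(c), so $n\geq6$.

Call a pair $uv$ of vertices \emph{good} if $\tau(G/uv)\geq\tau$. The number $G_{uv}+\tau(G/uv)$ is the cost of a hierarchy for $G$, so it is at least $\tau$ and has the same parity as $\tau$. Consequently:
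\begin{itemize}
\item every non-edge is good;
\item a good edge $uv$ satisfies $\tau(G/uv)\geq\tau+1$;
\item a pair $uv$ that is not good is an edge with $\tau(G/uv)=\tau-1$.
\end{itemize}
For each good pair $e$, the induction hypothesis gives a set $Y_e$ with
\[
\dfc(G/e,Y_e)=\tau(G/e)\geq2.
\]
Let $\ell_e=\{X\subseteq V: X/e=Y_e\}$. This family consists of two sets, whose symmetric difference is $e$. In particular, distinct good pairs give distinct families.

\emph{Claim 1.} If $e$ and $f$ are distinct good pairs, then $\ell_e\cap\ell_f\neq\emptyset$.

\emph{Proof of Claim 1.} Let $G'$ be the graph on $n-2$ vertices obtained by merging both $e$ and $f$. (If $e$ and $f$ share a vertex, their three vertices become one.) This graph arises from each of $G/e$ and $G/f$ by a single merge. By Lemma \ref{lem:def}(b), the images of $Y_e$ and $Y_f$ both have positive deficiency in $G'$, so by Lemma \ref{lem:def}(c) they are equal. Thus, for $X_e\in\ell_e$ and $X_f\in\ell_f$, the set $X_e\triangle X_f$ has empty image in $G'$, which means that it is one of $\emptyset$, $e$, $f$ and $e\triangle f$. It follows that $\{X_e,X_e\triangle e\}$ meets $\{X_f,X_f\triangle f\}$. $\Box$

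Pairwise intersecting two-element sets either have a common element, or are exactly three in number and form a triangle. Suppose that the families $\ell_e$ form a triangle. Then there are exactly three good pairs, and their symmetric difference is empty. So they are the three pairs inside some triple $Z$, and every non-edge lies inside $Z$. A vertex outside $Z$ has degree $n-1$, so $n$ is odd. The complement of $G$ is therefore Eulerian, and since it has an edge it must be $K_Z$. Hence $\dfc(G,V)=\lfloor n/2\rfloor-1\geq\tau$, and we are done.

We may now assume that some set $X$ belongs to every $\ell_e$. That is,
\begin{equation}\label{eq:glue}
\dfc(G/e,X/e)=\tau(G/e)\qquad\text{for every good pair }e.
\end{equation}

\emph{Claim 2.} If the pair $ab$ is not good, then $a,b\in X$.

\emph{Proof of Claim 2.} Let $G'=G-a-b$. Applying Lemma \ref{lem:euler}(b) to $G/ab$ and its merged vertex, we get $\tau(G')=\tau-1$. As $\tau-1<\lfloor(n-2)/2\rfloor$, the graph $G'$ is not complete. By Lemma \ref{lem:basic}(e), it has a hierarchy of cost $\tau-1$ in which some cherry is a non-edge $e$. Join this hierarchy and the cherry $\{a,b\}$ under a new root. The cherry $\{a,b\}$ is odd and the root is not, so we obtain a hierarchy of cost $\tau$ for $G$.

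Merging $e$ turns it into a hierarchy of cost $\tau$ for $G/e$. This is the minimum cost for $G/e$, because $e$ is good. By \eqref{eq:glue} and Lemma \ref{lem:def}(a), all its odd nodes are positive with respect to $X/e$. For the node $\{a,b\}$, this says that $a,b\in X$. $\Box$

Let $D=G+K_X$. If $D$ has no edges, then $\dfc(G,X)=\lfloor |X|/2\rfloor=\tau$ by Lemma \ref{lem:basic}(c). Otherwise, Lemma \ref{lem:basic}(d) gives an edge $ab$ of $D$ with $\mu(D)=1+\mu(D/ab)$. Recall that $D/ab=G/ab+K_{X/ab}$. There are two cases.
\begin{itemize}
\item Case 1: $a,b\in X$. Then $ab$ is a non-edge of $G$, so it is good. Since $|X/ab|=|X|-2$, equation \eqref{eq:glue} gives
\[
\dfc(G,X)=\dfc(G/ab,X/ab)=\tau(G/ab)\geq\tau.
\]
\item Case 2: $a$ and $b$ are not both in $X$. Then $ab$ is an edge of $G$, and it is good by Claim 2. Since $|X/ab|=|X|$, equation \eqref{eq:glue} gives
\[
\dfc(G,X)=\dfc(G/ab,X/ab)-1=\tau(G/ab)-1\geq\tau.\qedhere
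\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H$ is even-decomposable, then $\tau(H)=0$ by Lemma \ref{lem:trees}(a), so no set has positive deficiency by Lemma \ref{lem:def}(a). If $H$ is even-non-decomposable, then $\tau(H)$ is positive and even, so Theorem \ref{thm:minmax} gives a set of deficiency at least $2$. Uniqueness is Lemma \ref{lem:def}(c).
\end{proof}

For an even-non-decomposable graph $H$, we call the unique set $X$ of positive deficiency its \emph{witness}. As its deficiency is at least $2$, it satisfies
\begin{equation}\label{eq:witness}
2\mu(H+K_X)\leq |X|-4.
\end{equation}

\subsection{Sufficient conditions}

In this subsection we prove Corollary \ref{cor:suff}, using the following lower bound for $\mu$.

\begin{lem}\label{lem:comp}
Let $D$ be a graph and let $X\subseteq V(D)$. If exactly $k$ components of $D$ are contained in $X$, then $2\mu(D)\geq |X|-k$.
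\end{lem}

\begin{proof}
We first show that $2\mu(C)\geq v(C)-1$ for every connected graph $C$. Take a depth-first search tree of $C$, in which the children of any vertex are pairwise non-adjacent. Repeatedly delete the parent of a deepest remaining vertex together with all its remaining children. The deleted sets induce stars on at least two vertices, and they cover all of $C$ except possibly the root. A star on $s\geq2$ vertices has $\mu=s-1\geq s/2$, so the bound follows from Lemma \ref{lem:basic}(b).

Hence a component $C$ of $D$ satisfies $2\mu(C)\geq|V(C)\cap X|-1$ if it is contained in $X$, and $2\mu(C)\geq|V(C)\cap X|$ otherwise. We sum over the components, again using Lemma \ref{lem:basic}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:suff}]
Suppose that $H$ is even-non-decomposable with witness $X$, and let $D=H+K_X$. We show that neither (a) nor (b) can hold. The bounds on $r_H$ and $d_H^{\mathrm{lin}}$ then follow from Theorem \ref{thm:ver} and the inequality $d_H^{\mathrm{lin}}(n)\leq1/r_H(n)$ (see \cite{Ver}).

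(a) By \eqref{eq:witness} and Lemma \ref{lem:comp}, at least four components of $D$ are contained in $X$. Let $M$ be the union of two of them. In $H$, the neighbourhood outside $M$ of every vertex of $M$ is $X\setminus M$. So $M$ is a non-trivial module.

(b) We claim that if $Z$ induces a copy of $P_3$ in $H$, then $2\mu(D[Z])\geq|X\cap Z|+1$. If $Z\subseteq X$, then $D[Z]$ is again a copy of $P_3$, and $\mu(D[Z])=3$. Otherwise it suffices to show that $\mu(D[Z])\geq2$. If this fails, then $D[Z]$ has neither two disjoint edges nor an induced two-edge path, so $D[Z]=K_Y$ for some $Y\subseteq Z$. Then $H[Z]=K_{X\cap Z}+K_Y$. As $P_3$ has no isolated vertex, each of its four vertices lies in one of $X\setminus Y$, $Y\setminus X$ and $X\cap Y$. Two of them lie in the same class and so form a module of $H[Z]$. But $P_3$ has no module of size two, which proves the claim.

Now let $Z_1,\dots,Z_t$ be disjoint sets inducing copies of $P_3$, and let $R$ be the set of remaining vertices. Choosing one vertex from each component of $D[R]$ that is contained in $X$ gives a clique of $H$. So there are at most $\omega(H)$ such components. By Lemmas \ref{lem:basic}(b) and \ref{lem:comp},
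\[
2\mu(D)\geq\sum_{i=1}^t\big(|X\cap Z_i|+1\big)+|X\cap R|-\omega(H)=|X|+t-\omega(H).
\]
Comparing with \eqref{eq:witness}, we get $t\leq\omega(H)-4$.
\end{proof}

\section{The threshold in $G(n,p)$}\label{sec:random}

Near the threshold, the complement of the random graph is sparse. We first show that in this situation the only possible witness is the whole vertex set.

\begin{lem}\label{lem:dense}
Let $H$ be an $n$-vertex graph with an even number of edges. Suppose that its complement $F$ has maximum degree $\Delta$ and more than $2\Delta$ isolated vertices. Then $H$ is even-decomposable if and only if $\mu(F)\geq\lfloor n/2\rfloor$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to rule out a witness $X\neq V(H)$. Suppose that $X$ is such a witness, let $D=H+K_X$, and let $I$ be the set of isolated vertices of $F$. By \eqref{eq:witness} and Lemma \ref{lem:comp}, $D$ is disconnected. A vertex of $I\setminus X$ would be adjacent in $D$ to all other vertices, so $I\subseteq X$.

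Every graph has an ordering in which at most half of the vertices are odd. Indeed, remove the vertices one by one, choosing a vertex of even degree whenever possible. If all degrees are odd, then after one removal some degree is even. So every odd vertex is followed by one that is not odd.

Order $D[X\setminus I]=F[X\setminus I]$ in this way, then append the vertices of $I$, and finally append a vertex $t\notin X$. At least $(|X|+|I|)/2$ vertices of $X$ have an even number of later neighbours in $D[X]$. All but at most $\Delta$ of them are adjacent to $t$ in $D$. Hence $\mu(D)\geq(|X|+|I|)/2-\Delta\geq|X|/2$, contradicting \eqref{eq:witness}.
\end{proof}

Next we estimate $\mu$ for a sparse random graph by a greedy exploration.

\begin{lem}\label{lem:explore}
If $1\leq c\leq10^5$ and $F\sim G(n,c/n)$, then $\mathbb{E}\mu(F)\geq n-\frac{n}{2c}-O(\sqrt n)$ and $\mathrm{Var}(\mu(F))=O(n)$.
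\end{lem}

\begin{proof}
Let $q=c/n$. By Lemma \ref{lem:basic}(a), changing one edge changes $\mu$ by at most one. The Efron--Stein inequality therefore gives $\mathrm{Var}(\mu(F))\leq q\binom n2=O(n)$.

We build an ordering from its last vertex to its first. At each step, let $r$ be the number of unplaced vertices, and let $Y$ be the number of these that have an odd number of placed neighbours. If $Y>0$, we place one of these $Y$ vertices, and otherwise we place an arbitrary vertex. We then expose the edges from it to the other $r-1$ unplaced vertices. If $S$ is the number of steps that begin with $Y=0$, then $\mu(F)\geq n-S$.

Let $\xi$ be the change in $Y$ during one step. Conditionally on the past, $\mathbb{E}\xi^2=O(1)$ and
\[
\mathbb{E}\xi=-1+\mathbf 1_{Y=0}+q(r-1)-2q(Y-1)^+ .
\]
Put $K=\sqrt n$ and $\phi(y)=((K-y)^+)^2/(2K)$. The derivative $\phi'(y)=-(1-y/K)^+$ is $(1/K)$-Lipschitz. So, still conditionally on the past,
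\[
\mathbb{E}\big(\phi(Y+\xi)-\phi(Y)\big)\leq\phi'(Y)\,\mathbb{E}\xi+O(1/K)\leq-\mathbf 1_{Y=0}+\big(1-q(r-1)\big)^++2qK+O(1/K).
\]
We have $Y=0$ both at the start and at the end of the process. Taking expectations and summing over all $n$ steps gives
\[
\mathbb{E}S\leq\sum_{j\geq0}(1-qj)^++2qKn+O(n/K)=\frac{n}{2c}+O(\sqrt n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $F$ be the complement of $H$, so that $F\sim G(n,q)$ with $q=c/n$ and $c=1+\lambda/\sqrt n$. Write $N=\binom n2$, and let $\mathcal E$ be the event that $e(H)$ is even. Since $\mathbb{P}(\mathcal E)=\frac12(1+(1-2p)^N)$, we have $\mathbb{P}(\mathcal E)\geq1/4$ whenever $qN\geq1$.

If $c\geq10^5$, the result follows from Theorem \ref{thm:JY}. By passing to subsequences, we may therefore assume that $c\leq10^5$ and that $\lambda\to\lambda_0\in[-\infty,\infty]$.

\emph{Case 1: $\lambda_0=-\infty$.} If $H$ is even-decomposable, then Theorem \ref{thm:main} with $X=V(H)$ gives $e(F)\geq\mu(F)\geq\lfloor n/2\rfloor$. By Chebyshev's inequality this has probability $o(1)$, which suffices if $qN\geq1$. If $qN<1$, the probability is at most $qN/\lfloor n/2\rfloor!=o(q)$, whereas $\mathbb{P}(\mathcal E)\geq q$.

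In the other two cases, $1/2\leq c\leq10^5$ for large $n$. Then, with probability $1-o(1)$, the graph $F$ has $\Omega(n)$ isolated vertices and maximum degree at most $\log n$. By Lemma \ref{lem:dense}, it remains to estimate the conditional probability that $\mu(F)\geq\lfloor n/2\rfloor$.

\emph{Case 2: $\lambda_0$ is finite.} The expected number of cycles in $F$ is at most
\[
\sum_{k=3}^n\frac1{2k}\exp\left(\frac{|\lambda|k}{\sqrt n}-\frac{k(k-1)}{2n}\right)=O(\log n).
\]
So with probability $1-o(1)$ we can turn $F$ into a forest by deleting at most $\log^2n$ edges. In that event, Lemma \ref{lem:basic}(a) gives $e(F)-2\log^2n\leq\mu(F)\leq e(F)$. By the local limit theorem for the binomial distribution, the law of $(e(F)-n/2)/\sqrt{n/2}$ conditioned on $\mathcal E$ converges to the normal law with mean $\lambda_0/\sqrt2$ and variance $1$. Hence the required probability tends to $\Phi(\lambda_0/\sqrt2)$.

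\emph{Case 3: $\lambda_0=+\infty$.} Lemma \ref{lem:explore} gives
\[
\mathbb{E}\mu(F)\geq\frac n2+\frac{\lambda\sqrt n}{2c}-O(\sqrt n),
\]
and the variance is $O(n)$. By Chebyshev's inequality, $\mu(F)\geq n/2$ with probability $1-o(1)$.
\end{proof}

\section{Recognising even-decomposable graphs}\label{sec:alg}

We first express $\mu$ as a rank. The idea of using a generic matrix in characteristic two is due to Szegedy and Szegedy \cite{SS}, who worked with ear-decompositions of matroids. We give a direct proof of the form we need.

Assign an indeterminate $z_v$ to each vertex of $G$. Let $L(G)$ be the Laplacian of $G$ over the field $\mathbb{F}_2(z_v:v\in V(G))$, where the edge $uv$ has weight $1/(z_u+z_v)$. Thus the off-diagonal entries are $G_{uv}/(z_u+z_v)$, and each row sums to zero.

\begin{prop}\label{prop:rank}
For every graph $G$, we have $\mu(G)=\rk L(G)$.
\end{prop}

\begin{proof}
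Both sides vanish if $G$ has no edges. So it suffices to show that the rank satisfies the recursion in Lemma \ref{lem:basic}(d).

The rank of a symmetric matrix is the largest order of a non-zero principal minor. By the matrix-tree theorem, the principal minor of $L(G)$ indexed by $S$ is
\[
M_S=\sum_{T}\ \prod_{uv\in E(T)}\frac1{z_u+z_v},
\]
where $T$ runs over the spanning forests of $G$ in which every component has exactly one vertex outside $S$. Each such forest has $|S|$ edges.

For an edge $uv$, let $R_{uv}(M_S)$ be obtained by multiplying $M_S$ by $z_u+z_v$ and then setting $z_u=z_v$. Only the forests containing $uv$ survive, so $R_{uv}(M_S)=0$ if $u,v\notin S$. Otherwise we contract $uv$ in each surviving forest. The parallel edges created in $G$ by this contraction have equal weights, and so cancel in characteristic two. Hence $R_{uv}(M_S)$ is the principal minor of $L(G/uv)$ indexed by $S\setminus\{u,v\}$, together with the merged vertex if $u,v\in S$. This minor has order $|S|-1$, and every principal minor of $L(G/uv)$ arises in this way. Therefore $\rk L(G)\geq1+\rk L(G/uv)$ for every edge $uv$.

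Conversely, choose $S$ with $M_S\neq0$ and $|S|=\rk L(G)\geq1$. The function $M_S\prod_{uv\in E(G)}(z_u+z_v)$ is a non-zero polynomial of degree $e(G)-|S|<e(G)$. So there is an edge $uv$ for which it is not divisible by $z_u+z_v$. Then $R_{uv}(M_S)\neq0$, and $\rk L(G/uv)\geq\rk L(G)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Substitute independent uniformly random elements of $\mathbb{F}_{2^k}$ for the $n$ indeterminates. By the Schwartz--Zippel lemma, with probability at least $1-n^2/2^k$ the values are distinct and a fixed largest non-zero minor remains non-zero. So Proposition \ref{prop:rank} lets us compute $\mu$ in randomised polynomial time. It remains to give the two reductions.

Suppose that we can compute $\mu$, and let $H$ have an even number of edges. Merge non-adjacent pairs arbitrarily to obtain graphs $H=H_0,H_1,\dots,H_m$, where $H_m$ is complete. Put $X_m=V(H_m)$ and check that it has positive deficiency. Then, for $i=m-1,\dots,0$, compute the deficiencies of the two preimages of $X_{i+1}$ in $H_i$, and let $X_i$ be one of positive deficiency. If any step fails, declare $H$ even-decomposable. Otherwise declare it even-non-decomposable.

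If all steps succeed, then $X_0$ shows that $H$ is even-non-decomposable. Conversely, suppose that $H$ has a witness $X$. By Lemma \ref{lem:def}(b), the image of $X$ in each $H_i$ has positive deficiency. In particular $\tau(H_m)>0$, so $V(H_m)$ has positive deficiency too. By Lemma \ref{lem:def}(c) and downward induction, each $X_i$ is the image of $X$, and all steps succeed. The algorithm uses at most $2v(H)$ evaluations of $\mu$.

For the other reduction, let $G$ have $v$ vertices, and let $0\leq k\leq v$ satisfy $k\equiv e(G)\pmod2$. Put $a=3v+10$ and $n=2(k+a)$. Let $F$ be the $n$-vertex disjoint union of $G$, a path with $a$ edges, and $2k+a-v-1\geq2v+9$ isolated vertices. Then $\mu(F)=\mu(G)+a$. The complement of $F$ has an even number of edges, since $\binom n2\equiv k+a\equiv e(F)\pmod2$. By Lemma \ref{lem:dense}, it is even-decomposable if and only if $\mu(G)\geq k$. As $\mu(G)\equiv e(G)\pmod2$, these tests determine $\mu(G)$.
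\end{proof}

\section{Concluding remarks}

To verify a witness $X$, one needs an upper bound on $\mu(H+K_X)$, and in general we can obtain this efficiently only with randomness. To our knowledge, no deterministic polynomial-time algorithm is known even for deciding whether $\mu(G)=v(G)-1$; see \cite{KK}, and \cite{GPS} for recent work on special classes of graphs. By Theorem \ref{thm:alg}, a deterministic polynomial-time test for even-decomposability would solve that problem as well.

Our results identify the graphs to which Theorem \ref{thm:ver} applies, but they give no new bounds on codes for even-non-decomposable graphs. In particular, we do not resolve Alon's question \cite{Alon} of whether $d_{K_4}(n)=o(1)$.

\end{document}
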